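\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dcup}{\mathbin{\dot\cup}}

\title{A short proof of the crux bound for dense minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\alpha<1$ and a graph $G$ of average degree $d>0$, the crux $C_\alpha(G)$ is the least number of vertices on which $G$ reaches average degree $\alpha d$. Wang and Yang showed that some minor of $G$ has average degree $\Omega_\alpha(\sqrt{d\,C_\alpha(G)})$. We give a short proof whose only outside ingredient is Cheeger's inequality. The branch sets are disjoint random walks, and a second moment calculation shows that many pairs of them are adjacent.
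\end{abstract}

\section{Introduction}

A graph $J$ is a \emph{minor} of a graph $G$ if its vertices can be represented by disjoint nonempty connected sets in $G$, called \emph{branch sets}, so that adjacent vertices are represented by sets joined by an edge.

Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} proved that average degree $d$ forces a clique minor of order $\Omega(d/\sqrt{\log d})$. Larger minors appear when $G$ has no small dense part. Krivelevich and Sudakov~\cite{KS} found minors of average degree polynomially larger than $d$ in $K_{s,t}$-free and $C_{2k}$-free graphs. In work on Hadwiger's conjecture, Norin, Postle and Song~\cite{NPS} showed that every graph of large average degree has either a much denser minor or a small dense subgraph. Delcourt and Postle~\cite{DP} and Lin~\cite{Lin} bounded the order of such a subgraph in $K_t$-minor-free graphs of average degree at least a large multiple of $t$.

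The absence of small dense parts is measured by the \emph{$\alpha$-crux}
\[
C_\alpha(G):=\min\{|H|: H\subseteq G,\ d(H)\ge\alpha d(G)\},
\]
where $d(\cdot)$ denotes average degree. It originates in work of Liu and Montgomery~\cite{LM} and owes its name to Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{Crux}. Answering a question of Hong Liu, Wang and Yang~\cite{WY} recently proved the following theorem. We state it with the constants given by our proof.

\begin{theorem}[\cite{WY}]\label{thm:crux}
Let $0<\alpha<1$ and $c_\alpha:=2^{-193}(1-\alpha)^{16}$. Every graph $G$ with $d(G)>0$ has a minor $J$ such that
\[
d(J)\ge c_\alpha\sqrt{d(G)\,C_\alpha(G)}.
\]
In particular, the single constant $2^{-209}$ works for all $0<\alpha\le1/2$.
\end{theorem}

For fixed $\alpha$, cliques show that only the constant can be improved. The factor $(1-\alpha)^{16}$ matches the dependence on $\alpha$ obtained in~\cite{WY}.

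Wang and Yang first extract an edge expander and then find a dense minor in it. The second step is the long one. Following Li, Xu and Zhou~\cite{LXZ}, it builds one family of connected sets whose neighborhoods survive the deletion of any small set, and then a second family hitting these neighborhoods. It quotes three lemmas of~\cite{LXZ} and uses constants from inside their proofs. Since this construction needs large degrees, it also reproves, with explicit constants, a hitting set lemma and a clique minor theorem of Krivelevich and Nenadov~\cite{KN}.

We keep the two steps of~\cite{WY}, but replace all of this by one random process. In an $n$-vertex expander of maximum degree $D$, we run about $\sqrt{nD}$ random walks of about $\sqrt{n/D}$ steps, each in an expanding part of what the earlier walks have left. No walk is tested, extended or discarded. By expansion, a new walk sends on average a constant number of edges to a typical old one. To bound the second moment of this number, we need to know that the edges leaving the old walk are not concentrated on few vertices. This follows from the same second moment bound, applied to the old walk. The argument covers small and large degrees alike. The extraction step also becomes shorter, since we only have to examine one balanced cut.

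The idea of growing branch sets by random walks in a repeatedly pruned expander is due to Krivelevich and Nenadov~\cite{KN}. Passing to smaller subgraphs of almost the same density until an expander appears goes back to Koml\'os and Szemer\'edi~\cite{KomSz}; see also Shapira and Sudakov~\cite{SS}. Our contribution is the second moment analysis, which makes the rest of the construction unnecessary.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:crux}, and Section~\ref{sec:applications} recalls two of its consequences.

\section{Notation}\label{sec:notation}

Graphs are finite, simple and nonempty. A graph $G$ has $|G|$ vertices, $e(G)$ edges, average degree $d(G)=2e(G)/|G|$ and maximum degree $\Delta(G)$. We write $N_G(v)$ for the neighborhood of a vertex $v$, $G[X]$ for the subgraph induced on $X$, and $e_G(X,Y)$ for the number of edges joining disjoint sets $X$ and $Y$. The symbol $\dcup$ marks a disjoint union, whose parts may be empty. When $|G|\ge2$, the \emph{Cheeger constant} is
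\[
h(G):=\min\left\{\frac{e_G(S,V(G)\setminus S)}{|S|}: S\subseteq V(G),\ 0<|S|\le\frac{|G|}{2}\right\}.
\]
Taking $|S|=1$ shows that $h(G)\le d(G)$. The \emph{Laplacian} of $G$ is its diagonal degree matrix minus its adjacency matrix; its eigenvalues lie in $[0,2\Delta(G)]$. For a function $f$ on the vertices, $\|f\|_1:=\sum_v|f(v)|$ and $\|f\|_2^2:=\sum_vf(v)^2$.

\section{Proof of Theorem~\ref{thm:crux}}\label{sec:proof}

We begin with two standard tools, then prove the two steps as Lemmas~\ref{lem:minor} and~\ref{lem:extract}, and finally combine them. The first tool is a pruning argument, versions of which appear in~\cite{KN,LXZ,WY}. Both steps use it.

\begin{lemma}\label{lem:prune}
Let $G$ be a graph on $n\ge2$ vertices, let $\theta>0$, and let $X\subseteq V(G)$ with $|X|\le n/2$. There is a partition $V(G)=X\dcup R\dcup U$ with $|U|>n/4$ and $e_G(R,U)\le\theta|R|$ such that $|U|\le n/2$ or $h(G[U])\ge\theta$.
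\end{lemma}

\begin{proof}
Among the partitions with $|U|>n/4$ and $e_G(R,U)\le\theta|R|$, which include the one with $R=\varnothing$, take one with $|U|$ least. If $|U|>n/2$ and $h(G[U])<\theta$, then some $S\subseteq U$ with $0<|S|\le|U|/2$ has $e_G(S,U\setminus S)<\theta|S|$. Moving $S$ into $R$ preserves both conditions, a contradiction.
\end{proof}

The second tool is the usual variance bound for a reversible Markov chain (see~\cite[Chapter~12]{LP}). It rests on Cheeger's inequality, the only result that we quote.

\begin{lemma}[\cite{Dodziuk,Mohar}]\label{lem:cheeger}
If $F$ is a connected graph with $|F|\ge2$, then the second smallest eigenvalue of its Laplacian is at least $h(F)^2/(2\Delta(F))$.
\end{lemma}

Given $D\ge\Delta(F)$, the \emph{$D$-walk} in $F$ starts at a uniformly random vertex $x_1$. At each step it moves to each neighbor with probability $1/(2D)$, and otherwise stays where it is.

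\begin{lemma}\label{lem:walk}
Let $D>0$ and $0<\gamma<1$, and let $F$ be a graph with $|F|\ge2$, $\Delta(F)\le D$ and $h(F)\ge2\sqrt\gamma\,D$. Let $x_1,\ldots,x_k$ be the $D$-walk in $F$, let $f:V(F)\to[0,\infty)$, and put $Z:=\sum_{s=1}^kf(x_s)$. Then
\[
\E Z=\frac{k\|f\|_1}{|F|}
\qquad\text{and}\qquad
\operatorname{Var}Z\le\frac{2k\|f\|_2^2}{\gamma|F|}.
\]
\end{lemma}

\begin{proof}
The transition matrix is $P=I-L/(2D)$, where $L$ is the Laplacian. It is symmetric, so every $x_s$ is uniform, which gives $\E Z$. By Lemma~\ref{lem:cheeger}, the eigenvalues of $P$ on the orthogonal complement of the constants lie in $[0,1-\gamma]$. If $g$ is the projection of $f$ onto this complement, then
\[
\operatorname{Cov}(f(x_s),f(x_t))=\frac{\langle g,P^{|s-t|}g\rangle}{|F|}\le(1-\gamma)^{|s-t|}\,\frac{\|f\|_2^2}{|F|}.
\]
Now sum over $s$ and $t$, using $\sum_{\ell\in\mathbb Z}(1-\gamma)^{|\ell|}\le2/\gamma$.
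\end{proof}

The next lemma is the heart of the argument. Its statement is that of~\cite[Lemma~3.1]{WY}, which quantifies~\cite[Lemma~4.1(ii)]{LXZ}; the proof is new.

\begin{lemma}\label{lem:minor}
Let $D>0$ and $0<\varepsilon\le1$. Every graph $G$ on $n\ge2$ vertices with $\Delta(G)\le D$ and $h(G)\ge\varepsilon D$ has a minor $J$ with $d(J)\ge2^{-33}\varepsilon^8\sqrt{nD}$.
\end{lemma}

\begin{proof}
Put
\[
\gamma:=\frac{\varepsilon^2}{64},\qquad
k:=\left\lceil\gamma^{-3/2}\sqrt{n/D}\right\rceil,\qquad
r:=\frac{\varepsilon n}{16k}.
\]
As $n\ge h(G)\ge\varepsilon D$, the number being rounded is at least $1$. Hence $k\le2^{10}\varepsilon^{-3}\sqrt{n/D}$ and $r\ge2^{-14}\varepsilon^4\sqrt{nD}$. If $r<D$, then $d(G)\ge\varepsilon D>\varepsilon r$ and we take $J=G$. So assume that $r\ge D$. Then $r\ge\Delta(G)\ge1$ and
\begin{equation}\label{eq:k}
kD\le n\le\gamma^3k^2D.
\end{equation}

\medskip\noindent\emph{The branch sets.}
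We claim that for every $X\subseteq V(G)$ with $|X|\le\varepsilon n/16$ there is a set $U\subseteq V(G)\setminus X$ with
\begin{equation}\label{eq:core}
|U|>n/2,\qquad h(G[U])\ge\varepsilon D/4,\qquad e_G(X,U)\ge\varepsilon D|X|.
\end{equation}
Apply Lemma~\ref{lem:prune} with $\theta=\varepsilon D/4$. If $|U|\le n/2$, then
\[
\frac{\varepsilon Dn}{4}<\varepsilon D|U|\le e_G(R,U)+e_G(X,U)\le\frac{\varepsilon D}{4}\cdot\frac{3n}{4}+D\cdot\frac{\varepsilon n}{16}=\frac{\varepsilon Dn}{4},
\]
which is absurd. So the first two conditions hold. The third follows since $|X\cup R|<n/2$ and therefore
\[
e_G(X,U)=e_G(X\cup R,U)-e_G(R,U)\ge\varepsilon D(|X|+|R|)-\theta|R|\ge\varepsilon D|X|.
\]
Fix one such set $U(X)$ for each $X$.

Let $m:=\lfloor r\rfloor+1$. For $j=1,\ldots,m$ in turn, put $X_j:=\bigcup_{i<j}T_i$ and $U_j:=U(X_j)$, run the $D$-walk $x^j_1,\ldots,x^j_k$ in $G[U_j]$ with fresh randomness, and let $T_j$ be the set of vertices it visits. This is possible because $|X_j|\le rk=\varepsilon n/16$. The sets $T_1,\ldots,T_m$ are nonempty, connected and disjoint. Let $J$ be the minor with these branch sets in which $ij$ is an edge whenever $e_G(T_i,T_j)>0$.

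Write $Z_j(f):=\sum_{s=1}^kf(x^j_s)$. Suppose that $f:V(G)\to[0,\infty)$ is determined by the first $j-1$ walks. Condition on these walks and apply Lemma~\ref{lem:walk} in $G[U_j]$, as \eqref{eq:core} allows. Since $|U_j|>n/2$, averaging over the conditioning gives
\begin{equation}\label{eq:moment}
\E\bigl[Z_j(f)^2\bigr]\le\frac{4k^2}{n^2}\,\E\|f\|_1^2+\frac{4k}{\gamma n}\,\E\|f\|_2^2.
\end{equation}

\medskip\noindent\emph{One walk.}
For a fixed set $A$ of at most $D$ vertices, \eqref{eq:moment} and $kD\le n$ give
\begin{equation}\label{eq:visits}
\E\bigl[Z_i(\mathbf 1_A)^2\bigr]\le\frac{8k|A|}{\gamma n}.
\end{equation}
Let $t_i:=\E|T_i|$ and $f_i(v):=|N_G(v)\cap T_i|$. Then
\begin{equation}\label{eq:one}
t_i\ge\frac{\gamma k}{8},\qquad
\E\|f_i\|_2^2\le\frac{8kD}{\gamma},\qquad
\E\|f_i\|_1^2\le kD^2t_i.
\end{equation}
Indeed, the visit counts $Z_i(\mathbf 1_{\{v\}})$ sum to $k$ and vanish outside $T_i$. So Cauchy--Schwarz and \eqref{eq:visits} give $k^2\le t_i\sum_v\E[Z_i(\mathbf 1_{\{v\}})^2]\le8kt_i/\gamma$, which is the first bound. The second follows by summing \eqref{eq:visits} over the sets $A=N_G(v)$, since $f_i(v)\le Z_i(\mathbf 1_{N_G(v)})$. The third holds because $\|f_i\|_1\le D|T_i|\le Dk$.

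\medskip\noindent\emph{Two walks.}
For $i<j$ let $Z_{ij}:=Z_j(f_i)$, so that $ij\in E(J)$ exactly when $Z_{ij}>0$. Given the first $j-1$ walks, the expectation of $\sum_{i=1}^{j-1}Z_{ij}$ is $k\,e_G(X_j,U_j)/|U_j|$, which is at least $\varepsilon kD|X_j|/n$ by \eqref{eq:core}. Writing $\sigma:=\sum_{1\le i<j\le m}t_i$, we obtain
\[
\sum_{1\le i<j\le m}\E Z_{ij}\ge\frac{\varepsilon kD}{n}\,\sigma.
\]
On the other hand, \eqref{eq:moment} and \eqref{eq:one} give
\[
\E\bigl[Z_{ij}^2\bigr]\le\frac{4k^3D^2}{n^2}\,t_i+\frac{32k^2D}{\gamma^2n}\le\frac{260\,k^3D^2}{n^2}\,t_i,
\]
where we multiplied the last summand by $8t_i/(\gamma k)\ge1$ and by $\gamma^3k^2D/n\ge1$, using \eqref{eq:k}. By Cauchy--Schwarz,
\[
\E\,e(J)\ge\frac{\bigl(\sum_{i<j}\E Z_{ij}\bigr)^2}{\sum_{i<j}\E[Z_{ij}^2]}\ge\frac{\varepsilon^2\sigma}{260\,k}\ge\frac{\varepsilon^2\gamma}{2080}\binom m2.
\]
As $m-1\ge r/2$, some outcome has $d(J)\ge\varepsilon^2\gamma r/4160\ge2^{-19}\varepsilon^4r\ge2^{-33}\varepsilon^8\sqrt{nD}$.
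\end{proof}

It remains to find an expander. As in~\cite[Lemma~3.2]{WY}, we delete the vertices of large degree and prune what is left.

\begin{lemma}\label{lem:extract}
Let $0<\eta\le1$, and let $H$ be an $n$-vertex graph of average degree $d>0$. Then $H$ contains
\begin{enumerate}[label=\rm(\roman*)]
\item a subgraph $H'$ with $|H'|\le3n/4$ and $d(H')\ge(1-\eta)d$, or
\item a subgraph $F$ with $|F|>n/2$, $\Delta(F)\le4d/\eta$ and $h(F)\ge\eta d/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X$ of vertices of degree above $4d/\eta$ has size at most $\eta n/4$. Apply Lemma~\ref{lem:prune} to $H$ and $X$ with $\theta=\eta d/4$. If $|U|>n/2$, then $F:=H[U]$ satisfies (ii). Otherwise $n/4<|U|\le n/2$, so $H_1:=H[X\cup R]$ and $H_2:=H[X\cup U]$ are nonempty and have at most $3n/4$ vertices each. Together they contain every edge except those between $R$ and $U$, and $|H_1|+|H_2|\le(1+\eta/4)n$. Hence
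\[
2e(H_1)+2e(H_2)\ge(1-\eta/2)dn\ge(1-\eta)d\,(|H_1|+|H_2|),
\]
and one of them satisfies (i).
\end{proof}

The theorem follows by choosing a subgraph for which (i) is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:crux}]
Write $d:=d(G)$, $C:=C_\alpha(G)\ge2$ and
\[
\beta(x):=\frac{1-\alpha}{2}\left(\frac Cx\right)^{1/32}.
\]
Among the subgraphs $H\subseteq G$ with $|H|\ge C$ and $d(H)\ge(1-\beta(|H|))d$, which include $G$, take one of least order $n$. Note that $\beta(n)\le(1-\alpha)/2$, so $d(H)\ge d/2$. Apply Lemma~\ref{lem:extract} to $H$ with $\eta:=\beta(n)/128$.

Suppose that (i) holds. Then $d(H')\ge(1-\frac{129}{128}\beta(n))d\ge\alpha d$, so $|H'|\ge C$ by the definition of the crux. Also $\beta(|H'|)\ge(4/3)^{1/32}\beta(n)\ge\frac{129}{128}\beta(n)$. Thus $H'$ contradicts the minimality of $H$.

So (ii) holds, and Lemma~\ref{lem:minor} applies to $F$ with $D:=4d(H)/\eta\ge2d$ and $\varepsilon:=(\eta/4)^2$. Since $|F|D\ge nd$ and $\eta/4=2^{-10}(1-\alpha)(C/n)^{1/32}$, it gives a minor $J$ of $G$ with
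\[
d(J)\ge2^{-33}(\eta/4)^{16}\sqrt{nd}=2^{-193}(1-\alpha)^{16}\sqrt{dC}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

Since we retain the factor $(1-\alpha)^{16}$, our proof supports all the applications in~\cite[Section~4]{WY}, including those to Hamming graphs in which $\alpha$ tends to $1$. We recall two consequences noted in~\cite{WY}. The first is Theorem~\ref{thm:crux} solved for the crux.

\begin{corollary}
Let $0<\alpha<1$. If $G$ has average degree $d>0$ and every minor of $G$ has average degree at most $t$, then $G$ has a subgraph of average degree at least $\alpha d$ on at most $c_\alpha^{-2}t^2/d$ vertices.
\end{corollary}

The second contains the bounds of Krivelevich and Sudakov~\cite{KS} mentioned in the introduction.

\begin{corollary}
Let $K,\mu>0$, and let $F$ be a graph such that $e(H)\le K|H|^{1+\mu}$ for all $F$-free graphs $H$. Then every $F$-free graph $G$ of average degree $d>0$ has a minor of average degree $\Omega_{K,\mu}(d^{(1+\mu)/(2\mu)})$.
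\end{corollary}

\begin{proof}
Any $H\subseteq G$ with $d(H)\ge d/2$ satisfies $d/2\le2K|H|^\mu$. Hence $C_{1/2}(G)\ge(d/(4K))^{1/\mu}$, and Theorem~\ref{thm:crux} applies.
\end{proof}

\section*{Declaration on the use of AI}
The proof and the text of this note were produced by an AI system. They have not been refereed or formally verified.

\end{document}
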